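\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title{Overinterpolation by rational and algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30E05. Secondary: 30C15, 32A22, 41A17}
\begin{abstract}
We prove that a holomorphic function in the unit disk is rational if, for all large $n$, it agrees with a rational function of degree at most $n$ at more than $Cn$ points of a fixed smaller disk. It is algebraic if, for all large $n$, its graph over that disk meets an algebraic curve of degree at most $n$ in more than $Cn^2$ points. The constant $C$ depends only on the radius. The second result comes from a doubling inequality which holds on the graph of every holomorphic function in a ball.
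\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta_r=\{z\in\mathbb C:|z|<r\}$ and $\Delta=\Delta_1$, and let $O(X)$ stand for the functions holomorphic near a set $X$. We write $\mathcal P_n$ for the polynomials in $z$ of degree at most $n$, and $\mathcal R_{nm}$ for the quotients $P/Q$ with $P\in\mathcal P_n$ and $0\ne Q\in\mathcal P_m$. The polynomials $F(z,w)$ with $\deg_zF\le n$ and $\deg_wF\le m$ form the space $\mathcal A_{nm}$.

Given $f\in O(\Delta)$ and $K=\overline\Delta_r$, $0<r<1$, put $F_f(z)=F(z,f(z))$. Following \cite{CP3}, we let $N_K(n)$ and $N_K(n,m)$ be the largest number of zeros of $f-p$ on $K$, as $p$ runs through $\mathcal P_n$ and $\mathcal R_{nm}$. Likewise, $N^a_K(n,m)$ and $N^a_K(n)$ are the largest number of zeros of $F_f$ on $K$, as $F\neq0$ runs through $\mathcal A_{nm}$ and through the polynomials of total degree at most $n$. Zeros are counted with multiplicity, and the zero function has infinitely many. Counting coefficients gives
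$$N_K(n,m)\ge n+1,\qquad N^a_K(n,m)\ge nm+n+m,\qquad N^a_K(n)\ge\frac{n^2+3n}2 .$$

Coman and Poletsky \cite{CP3} speak of {\it overinterpolation} when $N_K(n)/n$ or $N_K(n,m)/n$ tends to infinity with $n$. They proved that in the first case $f$ is a polynomial, and that in the second case, with $m=1$, it is either entire or rational with one pole. Our first theorem removes the alternative that $f$ is entire, lets the denominators have degree up to $n$, and replaces the infinite limit by a finite threshold.

\begin{Theorem}\label{T:rat}
For every $r\in(0,1)$ there is a constant $C=C(r)$ such that the following holds for $K=\overline\Delta_r$ and all $f\in O(\Delta)$.

{\rm(i)} If $N_K(n,n)>Cn$ for all large $n$, then $f$ is rational.

{\rm(ii)} If $m\ge0$ is fixed and $N_K(n,m)>Cn$ for all large $n$, then $f=P/Q$, where $P,Q$ are polynomials and $\deg Q\le m$.
\end{Theorem}

We derive it in Section \ref{S:fixed} from the case $m=1$ of the next result.

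\begin{Theorem}\label{T:fixed}
For every $r\in(0,1)$ there is a constant $C=C(r)$ such that the following holds for $K=\overline\Delta_r$, all $f\in O(\Delta)$ and all $m\ge1$. If
$$N^a_K(n,m)>nm\exp\big(C\sqrt{\log 4m}\,\big)$$
for all large $n$, then $f$ is algebraic of degree at most $m$ over $\mathbb C(z)$.
\end{Theorem}

We do not know whether the exponential factor can be replaced by a constant. For the total degree there is no such loss, and this is our main result on interpolation.

\begin{Theorem}\label{T:alg}
For every $r\in(0,1)$ there is a constant $C=C(r)$ such that, for $K=\overline\Delta_r$ and every transcendental $f\in O(\Delta)$,
$$\frac12\le\liminf_{n\to\infty}\frac{N^a_K(n)}{n^2}\le C.$$
\end{Theorem}

This theorem is proved in Section \ref{S:curves} by means of a doubling inequality, which is valid in any number of variables. Let $\mathbb B$ be the unit ball of $\mathbb C^k$, and let $M(r,g)=\max\{|g(z)|:|z|\le r\}$.

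\begin{Theorem}\label{T:doub}
For every $f\in O(\mathbb B)$ there is a sequence of integers $n_j\to\infty$ with the following property. If $0<r<1$ and $j\ge j_0(f,r)$, then every polynomial $F$ on $\mathbb C^{k+1}$ of degree at most $n_j$ satisfies
$$M(r_2,F_f)\le\left(\frac{r_2}{r_1}\right)^{Cn_j^2}M(r_1,F_f),\qquad 0<r_1\le r_2\le r.$$
The constant $C$ depends only on $r$, and not on $f$ or $k$.
\end{Theorem}

The closest earlier results concern entire functions. Coman and Poletsky \cite[Theorem 1.1]{CP2} obtained zero estimates and doubling inequalities of order $n^2$, along a sequence of degrees, for entire functions on $\mathbb C$ of finite positive order. Brudnyi \cite[Theorem 2.5]{B} treated all nonpolynomial entire functions on $\mathbb C^k$. His exponent is a multiple of $n_j^2$ if the order is finite, and a multiple of $n_j^{2+\epsilon_j}$, $\epsilon_j\to0$, if it is infinite. In both papers the constants depend on the order, and the proofs use the behavior of $f$ on large disks. Theorem \ref{T:doub} needs no continuation of $f$ beyond the ball. For entire functions of any order it gives the exponent $Cn_j^2$ with an absolute constant (Corollary \ref{C:entire}). The two papers also estimate transcendence measures and the admissible range of radii, and we do not recover those estimates.

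For functions given only in a disk, Comte and Yomdin \cite{CY} found conditions on the Taylor coefficients under which $N_K^a(n)$ grows polynomially. Recent work on quasianalytic graphs is in \cite{R}. Theorem \ref{T:rat} also sharpens \cite[Theorem 4.3]{CP3}, where overinterpolation by rational functions with at most $m$ distinct poles was shown to force a single-valued continuation of $f$. Under those hypotheses $f$ is in fact rational.

All four theorems rest on Proposition \ref{P:key} of Section \ref{S:key}. There we take an auxiliary polynomial $P$ which is very small on a thin tube around the graph of $f$, but not too small on a wider one. The curve $P=0$ then follows most of the graph closely, and Bezout's theorem on this curve limits the valence of $F_f$. Some of the ideas are classical. Playing two small polynomials against each other is the principle of Gelfond's transcendence criterion (see \cite[\S2.2]{W}). The passage from valence to growth is the length--area method for multivalent functions \cite{H}, and valence bounds from Bezout's theorem were used for algebraic functions in \cite{RY}. The scales are selected in the manner of P\'olya peaks.

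In the last section we show that the constant in Theorem \ref{T:rat} has to blow up as $r\to1$, that the lower limit in Theorem \ref{T:alg} cannot be replaced by the upper limit, and that there is no such theorem for curves in $\mathbb C^3$.

\section{Valence and doubling}\label{S:key}

We fix $\rho\in[3/4,1)$ and put
$$\sigma=\frac{1-\rho}4,\qquad\rho_1=\rho+\sigma,\qquad\rho_2=\rho+2\sigma,\qquad R=\rho+3\sigma.$$
The constants $c_1,c_2,C_0,C_1,C_2,B,\mu_*$ below depend only on $\rho$.

Recall that $\log M(s,g)$ is convex in $\log s$, by the three circles theorem. If $g\in O(\overline\Delta_{s'})$ has $l$ zeros in $\overline\Delta_s$, $s<s'$, then division by a Blaschke product gives
\begin{equation}\label{e:zeros}
M(s,g)\le\left(\frac{2ss'}{s^2+s'^2}\right)^lM(s',g)
\end{equation}
(see \cite[Theorem 2.2]{CP1}).

For $f\in O(\Delta)$ and a polynomial $F(z,w)$ let $\widetilde F(z,t)=F(z,f(z)+t)$. If $0<s<1$ and $\mu\ge0$, we measure $F$ on a tube around the graph by
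$$\|F\|_{s,\mu}=\max\{|\widetilde F(z,t)|:\ |z|\le s,\ |t|\le e^{-\mu}\},\qquad\|F\|_\mu=\|F\|_{1/2,\mu}.$$
The Schwarz lemma shows that
\begin{equation}\label{e:schwarz}
|\widetilde F(z,t)-F_f(z)|\le2|t|\,\|F\|_{s,0},\qquad|z|\le s,\ |t|\le1.
\end{equation}
For $F\in\mathcal A_{nm}$ and $1/2\le s<1$ we also have
\begin{equation}\label{e:bern}
\|F\|_0\le e^{m\mu}\|F\|_\mu,\qquad\|F\|_{s,0}\le2^n\big(1+2M(s,f)\big)^m\|F\|_0.
\end{equation}
Both follow from the inequality $M(s',p)\le(s'/s)^{\deg p}M(s,p)$, $s\le s'$, for polynomials in one variable. For the second one, apply it first in $t$, to get $|F(z,w)|\le(1+2M(s,f))^m\|F\|_0$ for $|z|\le1/2$ and $|w|\le1+M(s,f)$, and then in $z$.

Three lemmas on functions of one variable precede the main estimate. The first is a standard form of the minimum modulus theorem.

\begin{Lemma}\label{L:cartan}
Let $h\in O(\overline\Delta_R)$ satisfy $M(R,h)\le1$ and $M(1/2,h)\ge e^{-a}$, where $a>0$. There is a finite union $E$ of closed disks, with sum of radii at most $\sigma/4$, such that $|h|\ge e^{-C_1a}$ on $\Delta_{\rho_1}\setminus E$.
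\end{Lemma}

\begin{proof}
Let $z_1,\dots,z_l$ be the zeros of $h$ in $\Delta_{\rho_2}$. By \eqref{e:zeros}, $l\le c_1a$. Write $h=\beta h_1$, where $\beta$ is the Blaschke product of $\Delta_{\rho_2}$ with these zeros. The function $-\log|h_1|$ is nonnegative and harmonic in $\Delta_{\rho_2}$, and it is at most $a$ at some point of $\overline\Delta_{1/2}$. By Harnack's inequality it is at most $c_2a$ on $\Delta_{\rho_1}$.

Next, $|\beta(z)|\ge2^{-l}\prod|z-z_i|$ in $\Delta_{\rho_2}$. Cartan's lemma \cite[Chapter I]{L} states that for any $\eta>0$ we have $\prod|z-z_i|\ge(\eta/e)^l$ outside at most $l$ disks with sum of radii at most $2\eta$. Take $\eta=\sigma/8$ and $C_1=c_2+c_1\log(16e/\sigma)$.
\end{proof}

\begin{Lemma}\label{L:roots}
Let $0<\tau\le1/2$ and $h\in O(\overline\Delta_\tau)$, $M(\tau,h)\le1$. Suppose that $|h(t_0)|\ge e^{-a}$ and $M(e^{-\nu},h)\le e^{-b}$, where $|t_0|\le\tau/2$ and $e^{-\nu}\le\tau/2$. Then $h$ has at least $(b-9a)/\nu$ zeros in $\Delta_\tau$.
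\end{Lemma}

\begin{proof}
Let $t_1,\dots,t_l$ be these zeros, and write $h=\beta h_1$ with $\beta$ the corresponding Blaschke product of $\Delta_\tau$. Harnack's inequality gives $|h_1|\ge e^{-9a}$ on $\overline\Delta_{\tau/2}$. Since $2\tau\le1$, we have $|\beta(t)|\ge\prod|t-t_i|$, and therefore $M(e^{-\nu},\beta)\ge e^{-l\nu}$. Thus $e^{-b}\ge e^{-9a-l\nu}$.
\end{proof}

The third lemma bounds the growth of a function whose valence is known only outside an exceptional set.

\begin{Lemma}\label{L:area}
Let $g\in O(\overline\Delta_{\rho_1})$, $\delta>0$ and $M(1/2,g)\le\delta$. Let $E$ be a finite union of closed disks with sum of radii at most $\sigma/4$. Suppose that, for all but finitely many $c\in\mathbb C$, the equation $g=c$ has at most $p$ solutions in
$$U=\{z\in\Delta_{\rho_1}\setminus E:\ |g'(z)|\ge\delta\}.$$
Then $M(\rho,g)\le\delta e^{C_2(1+p)}$, where $C_2=32\pi^2/\sigma^2$.
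\end{Lemma}

\begin{proof}
Write $M(\rho,g)=\delta e^D$. We may assume that $D\ge1$. Define $u=|g'/g|$ at the points where $\delta<|g|<\delta e^D$, and $u=0$ elsewhere.

Let $Y$ be the set of $y\in(-1/2,1/2)$ for which the chord $L_y=\Delta_{\rho_1}\cap\{\operatorname{Im}z=y\}$ misses $E$. Let $S$ be the set of $s\in(\rho,\rho_1)$ for which the circle $|z|=s$ misses $E$. Both sets have measure at least $\sigma/2$. If $y\in Y$ and $s\in S$, we can go from $iy$, where $|g|\le\delta$, along $L_y$ and then along the circle, to a point where $|g|\ge\delta e^D$. Hence
$$D\le\int_{L_y}u\,|dz|+\int_{|z|=s}u\,|dz|.$$
We average over $Y$ and $S$ and apply the Cauchy--Schwarz inequality. With $\Omega=\Delta_{\rho_1}\setminus E$ and the area measure $dA$, this gives
$$D^2\le\left(\frac4\sigma\int_\Omega u\,dA\right)^2\le\frac{16\pi}{\sigma^2}\int_\Omega u^2\,dA.$$
On $\Omega\setminus U$ we have $u\le1$. On $U$ the substitution $c=g(z)$ yields
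$$\int_Uu^2\,dA\le p\int_{\delta<|c|<\delta e^D}\frac{dA(c)}{|c|^2}=2\pi pD.$$
So $D^2\le16\pi^2\sigma^{-2}(1+2pD)\le C_2(1+p)D$.
\end{proof}

\begin{Proposition}\label{P:key}
There are constants $C_0,\mu_*\ge1$ and an integer $B\ge2$, depending only on $\rho$, with the following property. Let $f\in O(\Delta)$, and let $F,P$ be polynomials on $\mathbb C^2$ with $\|F\|_{R,0}\le1$ and $\|P\|_{R,0}\le1$. Suppose that
$$\|P\|_\mu\ge e^{-a},\qquad\|P\|_\nu\le e^{-Ba},$$
where $a>0$ and $\nu\ge\mu\ge\mu_*$. Then
$$M(\rho,F_f)\le e^{C_0(1+I\nu/a)}\max\{M(1/2,F_f),\,e^{-\mu/3}\},$$
where $I=\deg_zF\,\deg_wP+\deg_wF\,\deg_zP$.
\end{Proposition}

\begin{proof}
Put $\theta=\log(R/\rho_2)/\log(2R)$ and $\mu_*=3\log(32/\sigma^2)$, and choose $B\ge2$ with $\theta B\ge9C_1+1$. We may assume that $F$ is not constant.

By the three circles theorem in the variable $z$,
\begin{equation}\label{e:small}
|\widetilde P(z,t)|\le e^{-\theta Ba},\qquad|z|\le\rho_2,\ |t|\le e^{-\nu}.
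\end{equation}
Pick $t_0$ with $|t_0|\le e^{-\mu}$ and $M(1/2,\widetilde P(\cdot,t_0))\ge e^{-a}$. Lemma \ref{L:cartan} provides a set $E$ such that
\begin{equation}\label{e:large}
|\widetilde P(z,t_0)|\ge e^{-C_1a},\qquad z\in\Delta_{\rho_1}\setminus E.
\end{equation}
Let
$$g=\widetilde F(\cdot,t_0),\qquad\delta=\max\{M(1/2,g),e^{-\mu/3}\},\qquad\tau=\frac{\sigma^2\delta^2}{16}.$$
Then $\delta\le1$, and the choice of $\mu_*$ ensures that
$$\tau/2\ge\frac{\sigma^2}{32}\,e^{-2\mu/3}\ge e^{-\mu}\ge\max\{|t_0|,e^{-\nu}\}.$$
Define $U$ as in Lemma \ref{L:area}. We claim that $g=c$ has at most $I\nu/a$ solutions in $U$ whenever $F-c$ and $P$ have no common factor. This condition excludes only finitely many $c$, because an irreducible factor of $P$ divides $F-c$ for at most one $c$.

Fix such a $c$, and let $z_1\in U$ be a solution. We first construct a piece of the curve $\widetilde F=c$ through $(z_1,t_0)$. Since $|g|\le1$ on the disk of radius $2\sigma$ about $z_1$, Cauchy's inequalities give
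$$|g(z)-c-g'(z_1)(z-z_1)|\le\frac{|z-z_1|^2}{2\sigma^2},\qquad|z-z_1|\le\sigma.$$
If $|t|<2\tau$ and $|z|\le R$, then $|\widetilde F(z,t)-g(z)|\le2|t|+2|t_0|<5\tau$ by \eqref{e:schwarz}. So on the circle $|z-z_1|=\sigma^2\delta$ we have
$$|\widetilde F(z,t)-c-g'(z_1)(z-z_1)|<\frac{\sigma^2\delta^2}2+5\tau<\sigma^2\delta^2\le|g'(z_1)(z-z_1)|.$$
By Rouch\'e's theorem, $\widetilde F(\cdot,t)-c$ has exactly one zero $\zeta(t)$ inside this circle, and the zero is simple. The function $\zeta$ is holomorphic in $\Delta_{2\tau}$, with $\zeta(t_0)=z_1$ and $|\zeta|<\rho_2$.

Now let $h(t)=\widetilde P(\zeta(t),t)$. We have $|h|\le1$, while $|h(t_0)|\ge e^{-C_1a}$ by \eqref{e:large} and $M(e^{-\nu},h)\le e^{-\theta Ba}$ by \eqref{e:small}. By Lemma \ref{L:roots}, the number of zeros of $h$ in $\Delta_\tau$ is at least
$$(\theta B-9C_1)\,a/\nu\ge a/\nu.$$
The map $(z,t)\mapsto(z,f(z)+t)$ is an automorphism of $\Delta\times\mathbb C$, and $\partial\widetilde F/\partial z\neq0$ on the graph of $\zeta$. Hence a zero of $h$ of order $l$ gives a common zero of $F-c$ and $P$ with intersection multiplicity $l$.

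Different solutions $z_1$ lead to disjoint graphs. Indeed, if two of the functions $\zeta$ agree at a point, then they agree near it by the implicit function theorem. They then agree on $\Delta_{2\tau}$, and in particular at $t_0$.

By Bezout's theorem in $\mathbb P^1\times\mathbb P^1$, the polynomials $F-c$ and $P$ have at most $I$ common zeros, counted with multiplicity. Each solution in $U$ accounts for at least $a/\nu$ of them, which proves the claim.

Lemma \ref{L:area} now gives $M(\rho,g)\le\delta e^{C_2(1+I\nu/a)}$. By \eqref{e:schwarz}, $|g-F_f|\le2e^{-\mu}$ on $\overline\Delta_R$. Therefore
$$M(\rho,F_f)\le3\delta e^{C_2(1+I\nu/a)},\qquad\delta\le3\max\{M(1/2,F_f),e^{-\mu/3}\},$$
and we can take $C_0=C_2+3$.
\end{proof}

\section{Overinterpolation by functions of fixed algebraic degree}\label{S:fixed}

Given $r\in(0,1)$, we use the results of Section \ref{S:key} with $\rho=(3+r)/4$. For $g\not\equiv0$ we write
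$$D(g)=\log\frac{M(\rho,g)}{M(1/2,g)}.$$
Applying \eqref{e:zeros} with $s=\max\{r,1/2\}$ and $s'=\rho$, we find $C_3=C_3(r)$ such that
\begin{equation}\label{e:count}
g\ \text{ has at most }\ C_3D(g)\ \text{ zeros on }\overline\Delta_r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:fixed}]
Suppose that $F_f\not\equiv0$ for every nonzero $F$ with $\deg_wF\le m$. Then $M(1/2,F_f)$ is a norm on each $\mathcal A_{nm}$, and
$$\lambda_n=\max_{0\ne F\in\mathcal A_{nm}}\log\frac{\|F\|_{R,0}}{M(1/2,F_f)}$$
is finite. Let
$$q=\big\lceil\sqrt{\log4m}\,\big\rceil,\qquad A=B\,\big\lceil(4m)^{1/q}\big\rceil,$$
so that $(A/B)^q\ge4m$ and $A\le2Be^q$. We will find infinitely many $n$ such that
\begin{equation}\label{e:goal}
D(F_f)\le49\,C_0AB^qmn\quad\text{for all nonzero }F\in\mathcal A_{nm}.
\end{equation}
Since $1\le q\le2\sqrt{\log4m}$, this and \eqref{e:count} contradict the hypothesis of the theorem for a suitable $C(r)$.

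Clearly $D(F_f)\le\lambda_n$ for these $F$. So we may assume that $\lambda_n>4B^qn$ for all large $n$. Define $\gamma\in(0,1)$ by $(6A^q)^{1-\gamma}=2$. As $\lambda_n/n^\gamma\to\infty$, there are infinitely many $d$ such that
\begin{equation}\label{e:peak}
\lambda_n\le(n/d)^\gamma\lambda_d,\qquad1\le n\le d.
\end{equation}
Fix a large $d$ of this kind and put $\lambda=\lambda_d$. Choose $P\in\mathcal A_{dm}$ with $\|P\|_{R,0}=1$ and $M(1/2,P_f)=e^{-\lambda}$, and set
$$\mu_i=\lambda A^{-i},\qquad a_i=\tfrac12\lambda B^{-i},\qquad0\le i\le q.$$
Since $d$ is large, all $\mu_i$ exceed $\mu_*$. By \eqref{e:schwarz}, $\|P\|_{\mu_0}\le3e^{-\lambda}<e^{-a_0}$. On the other hand, by \eqref{e:bern},
\begin{align*}
-\log\|P\|_{\mu_q}&\le d\log2+m\log(1+2M(R,f))+m\mu_q\\
&\le d+m\lambda A^{-q}\le\tfrac14\lambda B^{-q}+\tfrac14\lambda B^{-q}=a_q.
\end{align*}
Hence there is $i\in\{1,\dots,q\}$ with
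$$\|P\|_{\mu_i}\ge e^{-a_i},\qquad\|P\|_{\mu_{i-1}}\le e^{-a_{i-1}}=e^{-Ba_i}.$$

Let $n=\lfloor d/(6A^i)\rfloor$. Then $d\le12A^in$, and \eqref{e:peak} gives
$$\lambda_n\le(6A^i)^{-\gamma}\lambda\le\frac{2\lambda}{6A^i}=\frac{\mu_i}3.$$
Thus every $F\in\mathcal A_{nm}$ with $\|F\|_{R,0}=1$ satisfies $M(1/2,F_f)\ge e^{-\mu_i/3}$. We apply Proposition \ref{P:key} with $\mu=\mu_i$, $\nu=\mu_{i-1}$ and $a=a_i$. Here
$$I\le2md\le24A^imn,\qquad\nu/a=2B^iA^{1-i}.$$
We obtain $D(F_f)\le C_0(1+48AB^imn)$, which implies \eqref{e:goal}. Finally, $n\ge d/(12A^q)$ tends to infinity with $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rat}]
Every zero of $f-P/Q$ is a zero of $Qf-P$ of at least the same order. So $N_K(n,n)\le N^a_K(n,1)$, and (i) follows from Theorem \ref{T:fixed} with $m=1$. We may take the constant in (i) to be at least $2$.

In (ii), $N_K(n,m)\le N_K(n,n)$ for $n\ge m$, so $f$ is rational by (i). Write $f=P/Q$ in lowest terms and suppose that $\deg Q>m$. For any $P_1/Q_1\in\mathcal R_{nm}$ the polynomial $PQ_1-QP_1$ is nonzero, and it vanishes at the zeros of $f-P_1/Q_1$ to at least the same order. Hence $N_K(n,m)\le n+\deg Q$ for large $n$, contrary to the hypothesis.
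\end{proof}

\section{Overinterpolation by algebraic curves}\label{S:curves}

Let now $f\in O(\mathbb B)$, $\mathbb B\subset\mathbb C^k$. We keep the notation $\rho$, $R$, $\widetilde F$, $\|F\|_{s,\mu}$ and $D(g)$, with $|z|$ denoting the Euclidean norm. Restriction to complex lines through the origin shows that \eqref{e:schwarz}, \eqref{e:bern} and the three circles theorem remain valid. Since $(9/8)^4>3/2$, the latter gives
\begin{equation}\label{e:three}
M(2/3,g)\le M(1/2,g)^{1/4}M(3/4,g)^{3/4}\le M(1/2,g)^{1/4}M(\rho,g)^{3/4}.
\end{equation}
Define $R'\in(R,1)$ by $1-R'^2=\frac34(1-R^2)$. We call a polynomial $F$ {\it normalized} if $\|F\|_{R',0}=1$. We first transfer Proposition \ref{P:key} to the ball.

\begin{Lemma}\label{L:ball}
Let $F,P$ be normalized polynomials on $\mathbb C^{k+1}$, and let $a>0$ and $\nu\ge\mu\ge\mu_*$. If
$$\|P\|_\mu\ge e^{-a},\qquad\|P\|_\nu\le e^{-4Ba},\qquad M(1/2,F_f)\ge e^{-\mu/3},$$
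then $D(F_f)\le8C_0\big(1+(\nu/a)\deg F\,\deg P\big)$.
\end{Lemma}

\begin{proof}
Applying \eqref{e:three} to $\widetilde P(\cdot,t)$, $|t|\le e^{-\nu}$, we get $\|P\|_{2/3,\nu}\le e^{-Ba}$. Choose $(z_0,t_0)$ at which the maximum defining $\|P\|_\mu$ is attained, and $z_1$ with $|z_1|=\rho$ and $|F_f(z_1)|=M(\rho,F_f)$.

Let $z'$ be the point nearest to the origin on the complex line through $z_0$ and $z_1$, and let $v$ be a unit direction vector of this line. Put $\kappa=(1-|z'|^2)^{1/2}$ and $\ell(\zeta)=z'+\kappa\zeta v$. Then
$$1-|\ell(\zeta)|^2=\kappa^2(1-|\zeta|^2),\qquad3/4\le\kappa^2\le1.$$
So $\ell$ maps $\Delta$ onto the part of the line in $\mathbb B$, and $|\zeta|\le|\ell(\zeta)|$ on $\Delta$. Moreover, $|\ell|\le2/3$ on $\overline\Delta_{1/2}$ and $|\ell|\le R'$ on $\overline\Delta_R$.

It follows that $z_0\in\ell(\overline\Delta_{1/2})$ and $z_1\in\ell(\overline\Delta_\rho)$, and that Proposition \ref{P:key} applies to the function $f\circ\ell$ and the polynomials $F(\ell(\zeta),w)$ and $P(\ell(\zeta),w)$. It gives
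$$M(\rho,F_f)\le e^XM(2/3,F_f),\qquad X=C_0\big(1+2(\nu/a)\deg F\,\deg P\big).$$
Together with \eqref{e:three} this yields $D(F_f)\le4X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:doub}]
We will construct $n_j\to\infty$, depending only on $f$, such that for every $\rho\in[3/4,1)$ and all $j\ge j_0(f,\rho)$
\begin{equation}\label{e:main}
D(F_f)\le C_4n_j^2\quad\text{whenever }\deg F\le n_j,\ F_f\not\equiv0,
\end{equation}
where $C_4$ depends only on $\rho$. This is enough. Indeed, take $\rho=(3+r)/4$ and $s=\max\{r,1/2\}$. For $0<r_1<r_2\le r$, convexity gives
$$\frac{\log M(r_2,F_f)-\log M(r_1,F_f)}{\log(r_2/r_1)}\le\frac{\log M(\rho,F_f)-\log M(s,F_f)}{\log(\rho/s)}\le\frac{D(F_f)}{\log(\rho/s)},$$
and for $F_f\equiv0$ there is nothing to prove.

For positive integers $\mu$ define
$$\phi(\mu)=\sup_P\frac1{\deg P}\log\frac{\|P\|_0}{\|P\|_\mu},$$
the supremum being over nonconstant polynomials of all degrees. This function does not depend on $\rho$, and $0\le\phi(\mu)\le\mu$ by \eqref{e:bern}. Put $H=\log(2+4M(R',f))$. By \eqref{e:bern} again, every normalized $F$ satisfies
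\begin{equation}\label{e:lower}
\|F\|_\mu\ge e^{-(\phi(\mu)+H)\deg F}.
\end{equation}
If $\mu\ge\mu_*$, then $e^{-\mu/4}-2e^{-\mu}\ge e^{-\mu/3}$. So \eqref{e:schwarz} and \eqref{e:lower} show that for such $\mu$ and normalized $F$
\begin{equation}\label{e:impl}
(\phi(\mu)+H)\deg F\le\mu/4\quad\Longrightarrow\quad M(1/2,F_f)\ge e^{-\mu/3}.
\end{equation}

Suppose first that $\phi(\mu_j)\le\sqrt{\mu_j}$ for some sequence $\mu_j\to\infty$. We take $n_j=\lfloor\sqrt{\mu_j}/8\rfloor$. For large $j$ we have $H\le\sqrt{\mu_j}$, so \eqref{e:impl} applies to every normalized $F$ of degree at most $n_j$. As $M(\rho,F_f)\le1$, we get $D(F_f)\le\mu_j/3\le22n_j^2$ for large $j$.

Suppose now that $\phi(\mu)>\sqrt\mu$ for all large $\mu$. Then $\phi(\mu)\mu^{-1/3}\to\infty$, and we let $\mu_j$ be a point where this function attains its minimum over the integers $\mu\ge j$. Thus
\begin{equation}\label{e:peak2}
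\phi(A\mu_j)\ge A^{1/3}\phi(\mu_j)\quad\text{for all integers }A\ge1.
\end{equation}
We discard finitely many $j$ so that $\phi(\mu_j)>0$, and put $x_j=\mu_j/\phi(\mu_j)\ge1$.

Fix $\rho$ and let $A=(16B)^3$. Let $j$ be so large that $\mu_j\ge\mu_*$ and $\phi(\mu_j)\ge H$. By \eqref{e:peak2}, $\phi(A\mu_j)\ge16B\phi(\mu_j)$. So there is a normalized polynomial $P$, of some degree $d\ge1$, with
$$\|P\|_{A\mu_j}\le e^{-8Bd\phi(\mu_j)}\|P\|_0\le e^{-4Ba},\qquad a=2d\phi(\mu_j).$$
By \eqref{e:lower}, $\|P\|_{\mu_j}\ge e^{-a}$. We apply Lemma \ref{L:ball} with $\mu=\mu_j$ and $\nu=A\mu_j$. The unknown degree $d$ cancels, because $d\nu/a=Ax_j/2$. We conclude that for normalized $F$
\begin{equation}\label{e:final}
M(1/2,F_f)\ge e^{-\mu_j/3}\quad\Longrightarrow\quad D(F_f)\le8C_0(1+Ax_j\deg F).
\end{equation}

If $x_j\to\infty$, we take $n_j=\lfloor x_j/8\rfloor$. Then $(\phi(\mu_j)+H)n_j\le\mu_j/4$. By \eqref{e:impl}, the hypothesis of \eqref{e:final} holds for every normalized $F$ of degree at most $n_j$. Since $x_j\le9n_j$ for large $j$, we obtain \eqref{e:main} with $C_4=80C_0A$.

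In the remaining case $x=\liminf x_j$ is finite. A fixed normalized $F$ with $F_f\not\equiv0$ satisfies the hypothesis of \eqref{e:final} for all large $j$. Hence $D(F_f)\le8C_0(1+Ax\deg F)$ for every such $F$, and \eqref{e:main} holds with $n_j=j$ and $C_4=1$.

Neither the division into cases nor the choice of $n_j$ involved $\rho$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:alg}]
The polynomials of degree at most $n$ on $\mathbb C^2$ form a space of dimension $(n+1)(n+2)/2$. So for some nonzero $F$ in this space $F_f$ vanishes at $0$ to order at least $(n^2+3n)/2$, which gives the lower bound. Since $f$ is transcendental, $F_f\not\equiv0$ for all $F\ne0$. Now \eqref{e:count} and \eqref{e:main} give $N^a_K(n_j)\le C_3C_4n_j^2$ for all large $j$.
\end{proof}

The polynomials used for the lower bound also show that the order $n_j^2$ in Theorem \ref{T:doub} cannot be lowered for any transcendental function of one variable. For entire functions the constant becomes absolute.

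\begin{Corollary}\label{C:entire}
There is an absolute constant $C$ such that for every entire function $f$ on $\mathbb C^k$ one can find integers $n_j\to\infty$ with
$$M(r_2,F_f)\le(r_2/r_1)^{Cn_j^2}M(r_1,F_f),\qquad0<r_1\le r_2\le j,\quad\deg F\le n_j.$$
If $k=1$ and $f$ is not a polynomial, then for $F\ne0$ of degree at most $n_j$ the function $F_f$ has at most $4Cn_j^2$ zeros in $\overline\Delta_{j/2}$.
\end{Corollary}

\begin{proof}
For each $j$, apply Theorem \ref{T:doub} with $r=1/2$ to the function $f(2jz)$, and choose $n_j\ge j$ among the degrees it provides. A nonpolynomial entire function is transcendental, so the second assertion follows from \eqref{e:zeros} with $s=j/2$ and $s'=j$.
\end{proof}

\section{Examples of overinterpolation}\label{S:ex}

We show first that the threshold in Theorem \ref{T:rat} cannot be independent of $r$, even for interpolation by polynomials.

\begin{Proposition}\label{P:radius}
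For every $L>0$ there are $r<1$ and a function $f\in O(\Delta)$ which is not rational, such that $N_K(n)\ge Ln$ for $K=\overline\Delta_r$ and all large $n$.
\end{Proposition}

\begin{proof}
Let $q$ be a large integer, $\omega=e^{2\pi i/q}$, $\epsilon=3^{-q}$ and $G(z)=(1+z)/2$. Since $|G|<1$ on $\Delta$, the series
$$f(z)=\sum_{l\ge0}G(\omega^{-l}z)^{2^l}$$
defines a function in $O(\Delta)$. Put $z(\xi)=2e^\xi-1$, so that $G(z(\xi))=e^\xi$, and let $J$ be the segment of points $\xi=\log(1-\epsilon)+iy$ with $|y|\le\sqrt\epsilon$. On $J$ we have $\cos y>1-\epsilon$, which means that $|z(\xi)|<1$. Also $|z(\xi)-1|\le4\sqrt\epsilon$ there. Hence, if $q$ is large and does not divide $j$, then on $J$
$$|G(\omega^{-j}z(\xi))|\le\cos(\pi/q)+2\sqrt\epsilon<1-(2/3)^q\le|e^\xi|^{2^q}.$$
We fix a neighborhood $W$ of $J$ and $r<1$ such that $|z(\xi)|\le r$ on $W$, and $|G(\omega^{-j}z(\xi))|\le|e^\xi|^{2^q}$ on $W$ for all these $j$.

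For $l\ge q$ let $p_l$ be the sum of the terms of the series with index at most $l-q$, so that $\deg p_l\le2^{l-q}$. Then
$$(f-p_l)(\omega^lz(\xi))=\sum_{j>-q}G(\omega^{-j}z(\xi))^{2^{l+j}}=e^{2^l\xi}(1+o(1))$$
uniformly on $W$ as $l\to\infty$. Indeed, the terms with $j<0$ are at most $|e^\xi|^{2^{l+1}}$ in modulus, those with $j>0$ are at most $|e^\xi|^{2^{l+j}}$, and $|e^\xi|\le(1+r)/2$.

Let $b_l=(1-\epsilon)^{2^l}$. For large $l$ the equation $e^{2^l\xi}=b_l$ has at least $2^l\sqrt\epsilon/4$ solutions on $J$, spaced $2\pi2^{-l}$ apart. We apply Rouch\'e's theorem on the disks of radius $2^{-l}$ about them. It shows that $f-p_l-b_l$, which is not identically zero, has at least $2^l\sqrt\epsilon/4$ zeros in $K$. Therefore
$$N_K(n)\ge\tfrac18\,(2/\sqrt3)^q\,n,\qquad2^{l-q}\le n<2^{l-q+1},$$
and this exceeds $Ln$ if $q$ is large. If $f$ were rational of degree $d$, then $f-p_l-b_l$ would have at most $d+2^{l-q}$ zeros. For large $q$ this fails as $l\to\infty$.
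\end{proof}

It is known that $N^a_K(n)$ may be very large along a subsequence (see \cite{CP1,CY}). Interlacing two lacunary series makes this happen in all degrees for a curve in $\mathbb C^3$.

\begin{Proposition}\label{P:lac}
Let $\chi:\mathbb N\to\mathbb N$ be increasing. There are transcendental entire functions $f_1,f_2$ such that, for every $n\ge1$, one of them differs from a polynomial in $\mathcal P_n$ by a function vanishing at $0$ to order at least $\chi(n)$. Each of $f_1,f_2$ has this property for infinitely many $n$.
\end{Proposition}

\begin{proof}
Choose $1=d_1<d_2<\dots$ with $d_{j+1}\ge\chi(d_j)$, and let $f_i$ be the sum of $z^{d_j}/d_j!$ over all $j\equiv i\pmod2$. If $d_j\le n<d_{j+1}$ and $j\equiv i\pmod2$, then $f_i$ minus its Taylor polynomial of degree $d_j$ vanishes to order $d_{j+2}\ge\chi(d_{j+1})\ge\chi(n)$.
\end{proof}

Thus the words ``for all large $n$'' in Theorems \ref{T:rat} and \ref{T:fixed} cannot be weakened to ``for infinitely many $n$'', and the upper limit of $N^a_K(n)/n^2$ may be infinite. Moreover, for every $n$ the curve $z\mapsto(z,f_1(z),f_2(z))$ has contact of finite order at least $\chi(n)$ with an algebraic surface of degree at most $n$. So Theorem \ref{T:alg} has no analogue in $\mathbb C^3$, whatever function is put in place of $n^2$.

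\end{document}
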